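\documentclass[reqno]{amsproc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand*{\cbb}{\mathbb C}
\newcommand*{\dbb}{\mathbb D}
\newcommand*{\tbb}{\mathbb T}
\newcommand*{\cd}{\overline{\mathbb D}}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\sa}{\mathsf a}
\newcommand*{\sbb}{\mathsf b}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Subnormal Cauchy duals of Dirichlet-type shifts]
{Subnormal Cauchy duals of shifts \\ on Dirichlet-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chavan, Ghara and Reza asked for which measures $\mu$ on the unit circle the shift on the Dirichlet-type space $D(\mu)$ has a subnormal Cauchy dual. We prove that subnormality forces the Herglotz transform of $\mu$ to be rational. This yields a necessary and sufficient condition, valid for every $\mu$, which consists of finitely many explicit equations and inequalities.
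\end{abstract}

\maketitle

\section{Introduction}
The Cauchy dual of a $2$-isometry need not be subnormal (see \cite{ACJS1}), even if the $2$-isometry is cyclic (see \cite{ACJS2}). Apart from a unitary summand, a cyclic $2$-isometry is the shift on a Dirichlet-type space $D(\mu)$ (see \cite{Ri,Sh}). This led Chavan, Ghara and Reza \cite[Section~1]{CGR} to ask for a classification of the measures $\mu$ for which the Cauchy dual of this shift is subnormal. Subnormality is known for multiples of Lebesgue measure \cite{At}, for point masses \cite{BS} and for measures carried by two antipodal points \cite[Theorem~2.4]{CGR}. It fails for $\delta_1+\delta_i$ \cite{KS}. Further configurations of two or three atoms have been studied by Sholapurkar and his coauthors, and operators on graphs with one circuit in \cite{Bu}.

We answer the question for arbitrary $\mu$. The central fact is that a subnormal Cauchy dual forces the Herglotz transform of $\mu$ to be a rational function, with no regularity assumed (see Theorem~\ref{rational}). Unless $\mu$ is carried by two antipodal points, the only possible representing measure is then $|E|^2dA$, where $E$ is an explicit elementary function. Subnormality holds exactly when $E$ satisfies certain local conditions and finitely many of its periods vanish (see Theorem~\ref{main}).

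The strategy resembles that of \cite{ACJS2}. One looks at the moments of the Cauchy dual at a single vector, uses the recurrence that $2$-isometricity imposes on them, and isolates a term that no measure can produce. In \cite{ACJS2} the moments are radial and are tested on $(1-|z|^2)^n$. We use the full complex moment problem, as in \cite[Theorem~3.3]{CGR}, and test on exponentials multiplied by Gaussians. These test functions are in the spirit of those used for inverse problems in \cite{Bk,DKSU}, and our use of determinants was suggested by \cite{Lu}.

There are five more sections. The first realizes the Cauchy dual as a multiplication operator, and the second treats measures without full support. The next two describe the representing measure locally and prove rationality. The last one contains the classification.

Let us fix the terminology. An operator $T$ is a \emph{$2$-isometry} if $I-2T^*T+T^{*2}T^2=0$; its \emph{Cauchy dual} is the contraction $T(T^*T)^{-1}$. We write $m$ for normalized Lebesgue measure on the unit circle $\tbb$, and $dA=\pi^{-1}dx\,dy$. The open unit disc is $\dbb$. We put $f^\sharp(z)=\overline{f(1/\bar z)}$, and $Y^\sharp$ is the image of a set or path $Y$ under $z\mapsto1/\bar z$. Divided differences are denoted by $f[\cdot,\cdot]$ and $f[\cdot,\cdot,\cdot]$.

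Throughout, $\mu$ is a finite positive Borel measure on $\tbb$, and
\[
h(z)=\frac12\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)\quad(|z|<1),\qquad \tau(z)=h^\sharp(z)\quad(|z|>1).
\]
We call $h$ the \emph{Herglotz transform} of $\mu$. The space $D(\mu)$ consists of those $f\in H^2$ which have radial limits $\mu$-a.e.\ and satisfy
\begin{equation}\label{norm}
\|f\|^2:=\|f\|_{H^2}^2+\int\|f[\cdot,\zeta]\|_{H^2}^2\,d\mu(\zeta)<\infty .
\end{equation}
Polynomials are dense in $D(\mu)$, and the shift $T\colon f\mapsto zf$ is a $2$-isometry with $\|Tf\|^2=\|f\|^2+\int|f|^2d\mu$ (see \cite{Ri,RS}). Its Cauchy dual is denoted by $S$.

We need three classical facts. The first follows by applying the Brelot--Cartan theorem \cite[Theorem~3.4.3]{Ra} and the maximum principle to each subsequence.
\begin{equation}\label{BC}
\begin{minipage}{70ex}\em
Let $u_n$ be subharmonic on a domain $\Pi$, with $\limsup_n\sup_Lu_n\le r$ for all compact $L\subset\Pi$. If $u_n\to r$ at some point, then $\limsup_nu_n=r$ off a polar set, and $\sup_\Delta u_n\to r$ for every closed disc $\Delta\subset\Pi$.
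\end{minipage}
\end{equation}
Recall that a compact polar set disconnects no domain and is missed by almost every line in each direction. The second fact follows from Stieltjes inversion, because the hypothesis continues the Cauchy transform of $\kappa$ to $\{\re y>c\}$.
\begin{equation}\label{Lap}
\begin{minipage}{70ex}\em
If $\kappa$ is a compactly supported complex measure on $\mathbb R$ and $\int e^{tx}d\kappa(x)=O(e^{ct})$ as $t\to+\infty$, then $\kappa$ vanishes on $(c,\infty)$.
\end{minipage}
\end{equation}
The third follows from Parseval's formula for Laurent series.
\begin{equation}\label{punct}
\begin{minipage}{70ex}\em
Let $E$ be a zero-free multivalued holomorphic function on a punctured neighbourhood of $b$. If $|E|$ is single-valued and square integrable, then $E=(z-b)^\beta E_0$, where $\beta>-1$ and $E_0$ is holomorphic and nonzero at $b$.
\end{minipage}
\end{equation}

\section{The Cauchy dual as a multiplication operator}
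We use Cauchy duality (cf.\ \cite{Sh,Luo}). For $\lambda\in\dbb$ and $f\in D(\mu)$, put $e_\lambda(z)=(1-\bar\lambda z)^{-1}$ and $(Gf)(\lambda)=\langle f,e_\lambda\rangle$. The map $G$ is injective because polynomials are dense. Let $\hh$ be its range, normed so that $G$ is unitary.

\begin{pro}\label{model}
The following statements hold{\em :}
\begin{enumerate}
\item[(i)] $G1=1$, $GSf=zGf$, polynomials are dense in $\hh$, and $f(\lambda)=\langle Gf,e_\lambda\rangle_\hh$,
\item[(ii)] for $f\in D(\mu)$ and $\lambda\in\dbb$,
\begin{equation}\label{G}
(Gf)(\lambda)=f(\lambda)+(h(\lambda)+h(0))\lambda f'(\lambda)+\lambda\int f[\lambda,\lambda,\zeta]\,\zeta\,d\mu(\zeta),
\end{equation}
\item[(iii)] the reproducing kernel of $\hh$ is
\begin{equation}\label{kernel}
k_\lambda(z)=\frac1{1-\bar\lambda z}+\big(h(z)+\overline{h(\lambda)}\big)\frac{\bar\lambda z}{(1-\bar\lambda z)^2}.
\end{equation}
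\end{enumerate}
\end{pro}
\begin{proof}
(i) Since $\langle f,1\rangle=f(0)$, we have $G1=1$ and $S^*1=0$. As $S^*T=I$, the operator $S^*$ is the backward shift. So $S^*e_\lambda=\bar\lambda e_\lambda$, which gives $GSf=zGf$. Moreover, $\langle Gf,z^n\rangle_\hh=\langle f,S^n1\rangle$ is the $n$th Taylor coefficient of $f$. This gives the last two claims.

(ii) Polarizing \eqref{norm}, we get
\[
(Gf)(\lambda)=f(\lambda)+\int f[\lambda,\zeta]\frac{\lambda\zeta}{\zeta-\lambda}\,d\mu(\zeta).
\]
Now insert $f[\lambda,\zeta]=f'(\lambda)+(\zeta-\lambda)f[\lambda,\lambda,\zeta]$.

(iii) We have $k_\lambda=Ge_\lambda$. Apply the last display together with
\[
\int\frac{d\mu(\zeta)}{(1-\bar\lambda\zeta)(1-z\bar\zeta)}=\frac{h(z)+\overline{h(\lambda)}}{1-\bar\lambda z}.\qedhere
\]
\end{proof}

By Bram's description of cyclic subnormal operators (see \cite{Co}), $S$ is subnormal if and only if there is a positive measure $\nu$ on $\cd$ with $\|p\|_\hh=\|p\|_{L^2(\nu)}$ for all polynomials $p$. We call $\nu$ the \emph{representing measure}. If it exists, then $\hh$ embeds isometrically in $L^2(\nu)$, and
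\begin{equation}\label{repr}
\int k_\lambda\bar p\,d\nu=\overline{p(\lambda)},\qquad \lambda\in\dbb,\ p\in\cbb[z].
\end{equation}
Taking $f=z$ in \eqref{G} shows that $zh\in\hh$. The next lemma allows us to use the same symbol for its image in $L^2(\nu)$.

\begin{lem}
The image of $zh$ in $L^2(\nu)$ equals $zh(z)$ at $\nu$-almost every point $z\in\cd$ to which $h$ extends holomorphically.
\end{lem}
\begin{proof}
Put $\phi_s(z)=(1+h(sz))^{-1}$ for $s<1$, so that $|\phi_s|\le1$ on $\cd$. The functions $\phi_s\cdot zh-z(1-\phi_s)$ are bounded in $\hh$ and tend to $0$ pointwise in $\dbb$ as $s\uparrow1$. Hence they tend to $0$ weakly in $L^2(\nu)$. On the set in question $\phi_s\to(1+h)^{-1}\ne0$ boundedly, and the claim follows.
\end{proof}

\section{Measures without full support}
\begin{pro}\label{gap}
If $\supp\mu\ne\tbb$ and $S$ is subnormal, then $\mu$ is carried by two antipodal points.
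\end{pro}
\begin{proof}
We may assume that $\mu\neq0$. The natural map $J\colon D(\mu)\to L^2(\mu)$ has dense range by Runge's theorem. It satisfies $T^*T=I+J^*J$ and $JT=VJ$, where $V$ is the unitary operator of multiplication by $\zeta$. Put
\[
B=JJ^*,\qquad R=(I+B)^{-1},\qquad W=R^{1/2}VR^{1/2},\qquad D=R^{1/2}J .
\]
Then $DS=WD$ and $D^*D=I-S^*S$. So $D1$ is cyclic for $W$, and $\|p(W)D1\|^2=\int|p|^2(1-|z|^2)\,d\nu$ for polynomials $p$. Hence $W$ is subnormal.

Multiplying $T(T^*T)^{-1}T^*=I-1\otimes1$ by $J$ on the left and by $J^*$ on the right gives
\begin{equation}\label{ricc}
V(I-R)V^*=B-1\otimes1 .
\end{equation}
Thus the essential norm $\varrho$ of $B$ satisfies $\varrho=\varrho/(1+\varrho)$. Therefore $B$ and $W-V$ are compact. The operator $W^{-1}$ is hyponormal and has norm greater than $1$, so $W$ has a spectral point $b$ with $0<|b|<1$. By the Fredholm alternative $Wx=bx$ for some $x\ne0$, and hyponormality gives $W^*x=\bar bx$. For $y=R^{1/2}x$ this means that
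\[
Vy=bR^{-1}y,\qquad V^*y=\bar bR^{-1}y .
\]
Hence $y$ vanishes off the set $\{\zeta^2=b/\bar b\}$. Applying \eqref{ricc} to $y$, we obtain
\[
\langle y,1\rangle\,1=\big((\bar b+1/b)\zeta-2\big)y .
\]
The right side is nonzero because $|\bar b+1/b|>2$. So the constant function $1$ vanishes $\mu$-a.e.\ off the same set.
\end{proof}

\section{The local form of the representing measure}
The following assumption is in force in this section and the next.
\begin{equation}\label{SA}
\text{\em $\supp\mu=\tbb$, and $S$ is subnormal with representing measure $\nu$.}
\end{equation}
Define a $\cbb^2$-valued distribution $\sigma=(\sa,\sbb)$ by
\[
\sa(\varphi)=\int z\,\partial\varphi\,d\nu,\qquad
\sbb(\varphi)=\int(\varphi+zh\,\partial\varphi)\,d\nu-\int\varphi\,dm .
\]
With $\lambda=1/\bar\xi$, formulas \eqref{kernel} and \eqref{repr} say that for entire $q$,
\begin{equation}\label{out}
\sbb\Big(\frac{q(\bar z)}{\xi-z}\Big)+\tau(\xi)\,\sa\Big(\frac{q(\bar z)}{\xi-z}\Big)=0,\qquad|\xi|>1 .
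\end{equation}
This is the recurrence for the moments of $\nu$. Our aim is to continue it into the disc. For $j\ge3$, $\xi\in\cbb$ and entire $q$, put
\begin{align*}
v_j(\xi)&=\sigma\Big(\frac{(\bar z-\bar\xi)^j}{j!\,(\xi-z)}\Big),\\
X_j[q](\xi)&=\sigma\Big(\frac1{\xi-z}\int_{\bar\xi}^{\bar z}\frac{(\bar z-s)^j}{j!}q(s)\,ds\Big)
=\sum_{l\ge0}q^{(l)}(\bar\xi)\,v_{j+1+l}(\xi).
\end{align*}
The function $v_j$ is continuous, while $v_{j+1}$ and $X_j[q]$ are of class $C^1$, with
\begin{equation}\label{dbar}
\bar\partial v_{j+1}=-v_j,\qquad\bar\partial X_j[q]=-q(\bar\xi)\,v_j .
\end{equation}
Moreover, $\bar\partial^{\,j+1}v_j$ is a nonzero constant multiple of $\sigma$.

\begin{dfn}
A domain $\Omega\supseteq\{|z|>1\}$ is \emph{admissible} if $\tau$ extends meromorphically to $\Omega$ and, off the poles of $\tau$, each $v_j(\xi)$ with $\xi\in\Omega$ is a multiple of $(1,-\tau(\xi))$.
\end{dfn}

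The vectors $X_j[q](\xi)$ are then multiples of $(1,-\tau(\xi))$ as well. By \eqref{out}, the domain $\{|z|>1\}$ is admissible.

In the next three lemmata $\Omega$ is an admissible domain. It is either $\{|z|>r\}$ with $r<1$, or the complement of a compact polar subset of $\cd$. We extend $h$ by $h=\tau^\sharp$ and put
\[
w=h+\tau .
\]
On $\Omega\cap\tbb$, away from the poles of $h$, the function $w=2\re h$ is the density of $\mu$. So $w$ is nonnegative and has no poles there, and $w\not\equiv0$ by \eqref{SA}. A point $z\in\Omega\cap\cd$ is \emph{regular} if $z\ne0$, $w(z)\ne0$ and $z$ is not a pole of $h$. Poles of $\tau$ in $\dbb$ are allowed. The set of regular points is connected. Near each regular point, the equation
\begin{equation}\label{ode}
w\,(zE)'=(1-zh')E,\quad\text{or equivalently}\quad(zwE)'=(1+z\tau')E,
\end{equation}
has a one-dimensional space of holomorphic solutions, and the nonzero solutions have no zeros.

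\begin{lem}\label{local}
Near each regular point, $\nu=\chi_\dbb|E|^2dA$ for a nonzero solution $E$ of \eqref{ode}. If the point lies on $\tbb$, then $wEE^\sharp=1$.
\end{lem}
\begin{proof}
Locally write $\tau=Q/P$, where $P$ and $Q$ have no common zeros. Applying $\bar\partial^4$ to the condition on $v_3$ gives $P\sbb+Q\sa=0$. Thus, for test functions $\varphi$ divisible by $P$,
\[
\int\big(zw\,\partial\varphi+(1+z\tau')\varphi\big)\,d\nu=\int\varphi\,dm .
\]
Let $E$ be a nonzero solution of \eqref{ode}. Substituting $\phi=zwE\varphi$, we get
\begin{equation}\label{weak}
\int\frac{\partial\phi}{E}\,d\nu=\int\frac{\phi}{zwE}\,dm
\end{equation}
for all test functions $\phi$ supported near the point. Inside $\dbb$ this shows that $\nu/|E|^2$ is antiholomorphic. Being nonnegative, it is a constant multiple of $dA$.

Near a point of $\tbb$, comparing the two forms of \eqref{ode} shows that $wEE^\sharp$ is a positive constant, which we normalize to $1$. By Green's formula, $\chi_\dbb|E|^2dA$ then also satisfies \eqref{weak}. Hence $(\nu-\chi_\dbb|E|^2dA)/E$ is antiholomorphic. It vanishes outside $\cd$, so it is zero. By connectedness, the constant multiple is positive near every regular point.
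\end{proof}

Let $\gamma$ be a path of regular points which starts on $\tbb$. Continue the function $E$ of Lemma~\ref{local} along $\gamma$, and continue it along $\gamma^\sharp$ by the formula $E=1/(wE^\sharp)$. Both $E$ and $hE$ are holomorphic along $\gamma^\sharp$. For $\lambda\in\dbb\setminus\gamma$, put
\[
I_\lambda(\gamma)=\int_\gamma k_\lambda E\,dz-\int_{\gamma^\sharp}k_\lambda E\,dz .
\]

\begin{lem}\label{period}
If $\gamma$ ends at $\eta$, then
\begin{equation}\label{cauchy}
\int\frac{k_\lambda(z)}{\bar\eta-\bar z}\,d\nu(z)=\frac1{\bar\eta-\bar\lambda}+\overline{E(\eta)}\,I_\lambda(\gamma).
\end{equation}
In particular, $I_\lambda(\gamma)=0$ if $\eta\in\tbb$.
\end{lem}
\begin{proof}
The left side is continuous near regular points. By \eqref{repr}, it equals $1/(\bar\eta-\bar\lambda)$ for $|\eta|>1$, and hence also at regular points of $\tbb$. In $\dbb$ both sides have $\partial_\eta$-derivative $k_\lambda|E|^2$, because the integral over $\gamma^\sharp$ is antiholomorphic in $\eta$. So their difference is antiholomorphic along $\gamma$. It vanishes on an arc of $\tbb$ around the initial point, and therefore everywhere. Comparing with the value of the left side on $\tbb$ gives the last claim.
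\end{proof}

Call a chord $\gamma$ of $\tbb$ \emph{generic} if it consists of regular points and contains no pole of $\tau$. In each direction, almost every chord lying at distance greater than $r$ from $0$ is generic if $\Omega=\{|z|>r\}$; in the polar case almost every chord is. The function $E$ is single-valued near the Jordan curve $\Gamma=\gamma-\gamma^\sharp$. Let $\Lambda$ be the inside of $\Gamma$, and let $\Lambda'$ be its outside on the Riemann sphere. Both sets are invariant under reflection, and $0,\infty\in\Lambda'$.

\begin{lem}\label{chord}
For a generic chord the following hold, all extensions being taken from a neighbourhood of $\Gamma${\em :}
\begin{enumerate}
\item[(i)] $\tau$ extends meromorphically to $\Lambda'$, or both $E$ and $hE$ extend holomorphically to $\Lambda$,
\item[(ii)] $\tau$ extends meromorphically to $\Lambda$, or $zE$ extends holomorphically to $\Lambda'$.
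\end{enumerate}
\end{lem}
\begin{proof}
For $\xi\notin\Gamma$, put
\[
y_1(\xi)=\oint_\Gamma\frac{zE\,dz}{(\xi-z)^2},\qquad
y_2(\xi)=\oint_\Gamma\Big(\frac1{\xi-z}+\frac{zh}{(\xi-z)^2}\Big)E\,dz .
\]
By Lemma~\ref{period}, $y_2+\tau y_1=0$ near $\infty$, and hence along the outer side of $\Gamma$. The jump of $y_2+\tau y_1$ across $\Gamma$ is a constant multiple of $-E+(zhE)'+\tau(zE)'$, which is zero by \eqref{ode}. So the identity also holds along the inner side. Thus $-y_2/y_1$ extends $\tau$ to each side on which $y_1\not\equiv0$.

If $y_1\equiv0$ in $\Lambda'$, then $zE$, and so $E$, extends holomorphically to $\Lambda$. In this case $y_2\equiv0$ in $\Lambda'$, so $zhE$ extends as well. If $y_1\equiv0$ in $\Lambda$, then the Cauchy integral of $zE$ is constant in $\Lambda$, and $zE$ extends holomorphically to $\Lambda'$.
\end{proof}

\begin{cor}\label{growth}
Suppose that $h$ is not rational and that $\{|z|>r\}$ is admissible, where $0\le r\le1$. Then
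\begin{enumerate}
\item[(i)] every point $z$ with $r<|z|\le1$ is regular,
\item[(ii)] if $r'>r$, $j\ge3$ and $L\subset\{\re\xi<r'\}$ is compact, then there is $M$ such that for all entire $q$,
\[
\sup_L|X_j[q]|\le M\sup\{|q(y)|\colon\re y\le r',\ |y|\le M\}.
\]
\end{enumerate}
\end{cor}
\begin{proof}
(i) Take a generic chord. Then $\overline\Lambda\subset\{|z|>r\}$, so the first alternative in Lemma~\ref{chord}(i) would make $\tau$ rational. Hence $E$ and $hE$ are holomorphic in $\Lambda$, and $wEE^\sharp=1$ there. So $w$ has no zeros in $\Lambda$. On $\Lambda\cap\tbb$ the function $w$ is finite, so $E\ne0$ and $h$ has no poles. The sets $\Lambda$ cover the annulus.

(ii) Put $\mathcal R(y)=\int_{\bar\xi}^y\frac{(y-s)^j}{j!}q(s)\,ds$. Since $\sigma$ involves only $\partial$, the part of the integrals defining $X_j[q](\xi)$ taken over $\{\re z\le r'\}$ satisfies the estimate. This settles the case $r'\ge1$. Otherwise, decreasing $r'$ slightly, we may assume that the chord $\gamma\subset\{\re z=r'\}$ is generic. Then $\overline\Lambda\subset\{\re z\ge r'\}$, and $\nu=|E|^2dA$ on $\Lambda\cap\cd$.

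The remaining integrals against $\nu$ have the form $\int_{\Lambda\cap\dbb}g\,\mathcal R(\bar z)|E|^2dA$, where $gE$ has a primitive $\Psi$ on $\overline\Lambda$ that is bounded uniformly for $\xi\in L$. The integrand is the $\partial$-derivative of
\[
\mathcal R(\bar z)\,\overline{E(z)}\,\big(\Psi(z)-\Psi(1/\bar z)\big),
\]
and this function vanishes on $\tbb$. By Stokes' theorem only an integral over $\gamma$ remains, and it satisfies the estimate. In the remaining integral against $m$, write $\bar z=1/z$ and move the arc $\Lambda\cap\tbb$ to $\gamma^\sharp$, on which $\re(1/z)=r'$.
\end{proof}

\section{Rationality of the Herglotz transform}
We keep \eqref{SA}. In the two lemmata below we also assume that $h$ is not rational and that $\{|z|>r\}$ is admissible for some $r\in(0,1]$. Put $K=\{|z|\le r\}$ and
\[
\theta(t)=\int\frac{z\,e^{t\bar z}}{(2+z)^2}\,d\nu(z),\qquad t>0 .
\]
If $\theta$ grows slowly, the admissible domain can be enlarged near the point $r$. If it grows fast, the admissible domain can be enlarged to almost the whole plane.

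\begin{lem}\label{slow}
If $\theta(t)=O(e^{t(r-\delta)})$ for some $\delta\in(0,r)$, then the domain $\{|z|>r\}\cup\{\re z>r-\delta/8\}$ is admissible.
\end{lem}
\begin{proof}
Let $g=z/(2+z)^2$ and $f=G^{-1}g$. By Proposition~\ref{model}(i), for small $\lambda>0$ we have
\[
f(\lambda)=\int\frac{g\,d\nu}{1-\lambda\bar z}=\frac1\lambda\int_0^\infty e^{-t/\lambda}\theta(t)\,dt .
\]
So $f$ continues holomorphically to the disc $\{\re(1/\lambda)>r-\delta\}$, and so does the integral in \eqref{G}. Since $g$ is not constant, $f'\not\equiv0$. Solving \eqref{G} for $h$, we see that $h$ continues meromorphically to that disc. Hence $\tau$ continues to the half-plane $\{\re z>r-\delta\}$. This agrees with the given extension, because the half-plane minus $K$ is connected.

On this half-plane choose a zero-free holomorphic $\cbb^2$-valued function $F$ parallel to $(1,-\tau)$. The functions $\det(F,v_j)$ and $\det(F,X_3[q])$ vanish off $K$. Let $\chi$ be a smooth function of $\re\xi$ which is $0$ for $\re\xi\le r-3\delta/4$ and $1$ for $\re\xi\ge r-\delta/2$. Let $k,l\geq0$ be integers and take $q(y)=y^le^{ty}$. By \eqref{dbar},
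\[
\int\chi\,\xi^k\bar\xi^{\,l}e^{2t\re\xi}\det(F,v_3)\,dA=\int\bar\partial\chi\;\xi^ke^{t\xi}\det(F,X_3[q])\,dA .
\]
By Corollary~\ref{growth}(ii) with $r'=r+\delta/4$, the right side is $O(e^{2t(r-\delta/8)})$. As $k$ and $l$ are arbitrary, \eqref{Lap} shows that $\det(F,v_3)=0$ for $\re\xi>r-\delta/8$. Inductively, each $\det(F,v_j)$ is holomorphic there by \eqref{dbar}. It vanishes off $K$, and so it vanishes identically.
\end{proof}

\begin{lem}\label{fast}
If $\limsup_{t\to\infty}t^{-1}\log|\theta(t)|\ge r$, then $\cbb\setminus Z$ is admissible for some compact polar set $Z\subset K$.
\end{lem}
\begin{proof}
Let $t\to\infty$ along a sequence which realizes the upper limit.

\emph{Step 1. Holomorphic approximants.} Fix $j\ge3$ and put $q_t(y)=t^{j+1}e^{ty}$. By Corollary~\ref{growth}(ii),
\begin{equation}\label{upper}
|X_j[q_t]|\le e^{t(r+o(1))}\quad\text{uniformly on compact subsets of }\{\re\xi\le r\}.
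\end{equation}
Fix $\varepsilon\in(0,1/2)$ and let $\Pi=\{\re\xi<r-2\varepsilon\}$. Let $\chi$ be a smooth function of $\re z$ which is $0$ on $\Pi$ and $1$ for $\re z\ge r-\varepsilon$. The function
\[
F_t(\xi)=\sigma\Big(\frac{\chi(z)e^{t\bar z}}{\xi-z}\Big)
\]
is holomorphic in $\Pi$ and does not depend on $j$. For $q=q_t$, the integral in the definition of $X_j[q]$ is the remainder of order $j$ in the Taylor expansion of $e^{t\bar z}$ about $\bar\xi$. Hence
\begin{equation}\label{approx}
X_j[q_t]-F_t=O(t^{j+1}e^{t(r-\varepsilon)})\quad\text{locally uniformly in }\Pi .
\end{equation}
The first component of $F_t(-2)$ is $\theta(t)+O(e^{t(r-\varepsilon)})$. By \eqref{upper} and \eqref{approx}, the subharmonic functions $u_t=t^{-1}\log|F_t|$ therefore satisfy the hypotheses of \eqref{BC}.

\emph{Step 2. The vectors $v_j(\xi_1)$, $j\geq3$, are parallel whenever $\xi_1\in\Pi$ and $|\xi_1|<r$.} Put
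\[
\psi(\xi)=-5\Big(\frac{\xi-\xi_1}{r-\xi_1}\Big)^2\frac{\rho}{\rho+r-\xi}.
\]
On $K$ the last factor has nonnegative real part and modulus at most $1$. As $\rho\downarrow0$, it tends to $0$ uniformly outside each neighbourhood of $r$. Near $r$ the squared factor is close to $1$. So for small $\rho>0$,
\[
\re\psi(\xi)\le\tfrac14|\xi-\xi_1|^2\quad(\xi\in K),\qquad\psi(\xi_1)=0,\qquad\psi(r)=-5 .
\]
Since $r$ is the only point of $K$ with real part $r$, we can fix $c>0$ so small that
\begin{equation}\label{gain}
\max_{\xi\in K}\big(\re\xi+c\re\psi(\xi)+4c\big)<r .
\end{equation}

Let $\Delta\subset\Pi\cap K$ be a closed disc centred at $\xi_1$, and put $H_t=e^{ct\psi}F_t$. Let $\xi_t$ be a point where $|H_t(\xi)|e^{-ct|\xi-\xi_1|^2/2}$ attains its maximum over $\Delta$. This function is at most $\exp t(r+o(1)-\frac c4|\xi-\xi_1|^2)$. By \eqref{BC}, applied to small discs around $\xi_1$, its maximum is at least $e^{t(r-o(1))}$. Therefore
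\[
\xi_t\to\xi_1,\qquad M_t:=|H_t(\xi_t)|=e^{t(r+o(1))}.
\]
Define
\[
\Phi_t(\xi,y)=\exp\big(ct\,[\psi(\xi)-(\xi-\xi_t)(y-\bar\xi_1)]\big),\qquad Y_t(\xi)=X_j[\Phi_t(\xi,\cdot)](\xi).
\]
The function $\det(Y_t,X_j[q_t])$ is of class $C^1$ near $K$, and it vanishes off $K$ by admissibility. So its $\bar\partial$-derivative has integral zero. By \eqref{dbar}, this means that
\begin{equation}\label{swap}
J_t:=\int_K\Phi_t(\xi,\bar\xi)\det(v_j,X_j[q_t])\,dA=\int_Kq_t(\bar\xi)\det(v_j,Y_t)\,dA .
\end{equation}
For $\xi\in K$, the definition of $X_j$ gives
\[
|Y_t(\xi)|\le M\sup_{|y|\le1}|\Phi_t(\xi,y)|\le Me^{ct(\re\psi(\xi)+4)},
\]
with $M$ independent of $t$. By \eqref{gain}, the right side of \eqref{swap} is exponentially smaller than $M_t$.

We now evaluate the left side. Let $\Delta_t$ be the disc centred at $\xi_t$ whose radius is half that of $\Delta$. On $K$ we have
\[
|\Phi_t(\xi,\bar\xi)|\le\exp ct\big(-\tfrac34|\xi-\xi_1|^2+o(1)\big).
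\]
By \eqref{upper} and \eqref{approx}, we may restrict the integral to $\Delta_t$ and replace $X_j[q_t]$ by $F_t$, with an error exponentially smaller than $M_t$. On $\Delta_t$,
\[
\Phi_t(\xi,\bar\xi)F_t(\xi)=e^{-ct|\xi-\xi_t|^2}\cdot H_t(\xi)\,e^{-ct(\xi-\xi_t)(\bar\xi_t-\bar\xi_1)} .
\]
By the choice of $\xi_t$, this has modulus at most $M_te^{-ct|\xi-\xi_t|^2/2}$. By the mean value property, its integral over $\Delta_t$ is $(1+o(1))H_t(\xi_t)/(ct)$. Since $v_j$ is continuous, we conclude that
\[
ct\,J_t/M_t=\det\big(v_j(\xi_1),H_t(\xi_t)/M_t\big)+o(1).
\]
The left side tends to $0$. The unit vectors $H_t(\xi_t)/M_t$ do not depend on $j$, so all $v_j(\xi_1)$ are parallel to any of their limit points.

\emph{Step 3. Conclusion.} As $\varepsilon$ is arbitrary and the $v_j$ are continuous, they are parallel at every point of $\cbb$. Let $Z$ be the set of points of $K$ at which $v_j=0$ for all $j\ge4$. On $Z\cap\Pi$ we have $X_3[q_t]=0$, so $\limsup u_t\le r-\varepsilon$ there by \eqref{approx}. Hence $Z\cap\Pi$ is polar by \eqref{BC}. Letting $\varepsilon\downarrow0$, we see that $Z$ is polar.

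Near a point of $K\setminus Z$, some $v_j$ with $j\ge4$ is nonzero, and $\bar\partial v_j=-v_{j-1}$ is parallel to $v_j$. So the common direction of the vectors $v_j$ is a holomorphic map into the projective line. Off $K$ it is the direction of $(1,-\tau)$. As $\cbb\setminus Z$ is connected, this gives the required extension of $\tau$.
\end{proof}

\begin{thm}\label{rational}
If the Cauchy dual of the shift on $D(\mu)$ is subnormal, then the Herglotz transform of $\mu$ is rational.
\end{thm}
\begin{proof}
By Proposition~\ref{gap}, we may assume \eqref{SA}. Suppose that $h$ is not rational. Let $r\ge0$ be the least number for which $\{|z|>r\}$ is admissible. If $r>0$ and the hypothesis of Lemma~\ref{slow} held for every rotation of $\mu$, then compactness of the circle $|z|=r$ would allow us to decrease $r$. So Lemma~\ref{fast} applies to some rotation. Hence $\Omega=\cbb\setminus Z$ is admissible for a compact polar set $Z$. If $r=0$, this holds with $Z=\{0\}$.

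Take a generic chord for $\Omega$, and suppose that $E_1=zE$ extends holomorphically to $\Lambda'$. Since $wE_1E_1^\sharp=1$ near $\Gamma$, equation \eqref{ode} gives
\[
zE_1'=(1-zh')E_1^2E_1^\sharp\quad\text{in }\Lambda'\cap\dbb .
\]
Comparing orders of vanishing at $0$ shows that $E_1(0)\ne0$. By Lemma~\ref{local}, $\nu=|E_1/z|^2dA$ on the regular points of $\Lambda'\cap\dbb$. These form a connected set of full area in $\Lambda'\cap\dbb$, so $\nu$ is infinite. This is impossible. By Lemma~\ref{chord}(ii), $\tau$ therefore extends meromorphically to $\Lambda$.

The sets $\Lambda$ cover $\cd\setminus\{0\}$. Since the $v_j$ are continuous, $\cbb\setminus\{0\}$ is admissible. By Corollary~\ref{growth}(i), all points of $\cd\setminus\{0\}$ are regular. By Lemma~\ref{local} and \eqref{punct}, $zE'/E$ is holomorphic at $0$. Now \eqref{ode} shows that $w$, and hence $\tau$, is meromorphic at $0$. Thus $\tau$ is rational, a contradiction.
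\end{proof}

\section{Main result}
Suppose that $h$ is rational and $w=h+\tau\not\equiv0$. Then $\mu$ is the sum of $w\,dm$ and finitely many atoms, located at the poles of $h$ on $\tbb$. Let $N=\{0,b_1,\ldots,b_n\}$ be the set of nonregular points of $\cd$. It consists of $0$, the zeros of $w$ in $\cd$ and the atoms of $\mu$. Let
\[
E(z)=\frac1z\exp\int^z\frac{1-sh'(s)}{s\,w(s)}\,ds
\]
be the multivalued solution of \eqref{ode}, normalized by $w|E|^2=1$ on some arc of $\tbb$. Let $P$ be the denominator of $\tau$. Choose disjoint cross-cuts $\gamma_1,\ldots,\gamma_n$ of $\dbb$ which avoid $N$ and the zeros of $P$, such that $\gamma_i$ separates $b_i$ from the rest of $N$. Put $\Gamma_i=\gamma_i-\gamma_i^\sharp$.

\begin{thm}\label{main}
Let $\mu$ be a finite positive Borel measure on $\tbb$. The Cauchy dual of the shift on $D(\mu)$ is subnormal if and only if either $\mu$ is carried by two antipodal points, or $h$ is rational, $w\not\equiv0$ and the following conditions hold{\em :}
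\begin{enumerate}
\item[(a)] the zeros of $w$ in $\dbb\setminus\{0\}$ are simple,
\item[(b)] $|E|$ is single-valued on $\cd\setminus N$, $w|E|^2=1$ on $\tbb\setminus N$, and
\[
\int_\dbb(1+|h|^2)|E|^2dA<\infty,
\]
\item[(c)] $\displaystyle\oint_{\Gamma_i}\frac{z^l}{P(z)}\,d(zE)=0$ for $1\le i\le n$ and $0\le l<\deg P$.
\end{enumerate}
In the second case the representing measure is $\chi_\dbb|E|^2dA$.
\end{thm}

If $N\cap\tbb=\varnothing$, then (a) and (b) together say that
\[
0<w(0)<\infty,\qquad w'(b_i)\ne0,\qquad\frac{1-b_ih'(b_i)}{b_iw'(b_i)}\in(-1,\infty).
\]

\begin{proof}
We first reformulate (c). Under (b), the function $E$ is single-valued near each $\Gamma_i$. For $\xi=1/\bar\lambda$, equations \eqref{kernel} and \eqref{ode} give
\begin{equation}\label{exact}
k_\lambda E=(zwEe_\lambda)'+\xi\,zE\,\frac d{dz}\tau[z,\xi].
\end{equation}
Hence $I_\lambda(\gamma_i)=-\xi\oint_{\Gamma_i}\tau[z,\xi]\,d(zE)$. For large $\xi$, the functions $\tau[\cdot,\xi]$ span the space $\{p/P\colon\deg p<\deg P\}$. So (c) holds if and only if $I_\lambda(\gamma_i)=0$ for all $i$ and all small $\lambda\neq0$.

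\emph{Necessity.} By Proposition~\ref{gap} and Theorem~\ref{rational}, we may assume \eqref{SA} and write $\tau=Q/P$ with polynomials $P$ and $Q$. Multiply \eqref{out} by $\xi^lP(\xi)$ and integrate over $|\xi|=2$. This shows that $P\sbb+Q\sa$ annihilates all polynomials in $z$ and $\bar z$, so it is zero. Hence $\det((P,-Q),v_j)$ is annihilated by $\bar\partial^{\,j+1}$ and is therefore real analytic. It vanishes off $\cd$, so $\cbb$ is admissible. Now (b) follows from Lemma~\ref{local} and $zh\in L^2(\nu)$, and (c) follows from Lemma~\ref{period}.

To prove (a), let $b\in\dbb\setminus\{0\}$ be a zero of $w$ of order $l\ge2$, and let $\beta>-1$ be its exponent in \eqref{punct}. Then $E$ has exponent $-\beta-l<-1$ at $1/\bar b$. Let $\eta\to b$ along a ray in \eqref{cauchy}. The left side is
\[
\big(\nu(\{b\})k_\lambda(b)+o(1)\big)(\bar\eta-\bar b)^{-1}.
\]
The right side is
\[
\big(Ck_\lambda(1/\bar b)+o(1)\big)(\bar\eta-\bar b)^{1-l},
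\]
where $C\ne0$ does not depend on $\lambda$. Since $k_0=1$, we get $l=2$ and $C=\nu(\{b\})$. Thus $k_\lambda(b)=k_\lambda(1/\bar b)$ for small $\lambda$. Conjugate this equality and multiply it by $(1-\bar b\lambda)^2(b-\lambda)^2$. The result is that $\lambda(\bar b\lambda^2-b)h(\lambda)$ is a polynomial of degree at most $3$. So all poles of $h$ on the sphere lie on $\tbb$. As $w$ has no poles on $\tbb$, it is constant. This contradicts $w\not\equiv0$ and $w(b)=0$.

\emph{Sufficiency.} The antipodal case is \cite[Theorem~2.4]{CGR}. Assume (a)--(c), and put $\nu=\chi_\dbb|E|^2dA$. Fix a small regular point $\lambda$. By \eqref{exact}, $k_\lambda E$ has no residue at $1/\bar\lambda$. Every path in $\cd\setminus N$ with both ends on $\tbb$ is homotopic to a chain of cross-cuts $\gamma_i$ and arcs of $\tbb\setminus N$. On each of these $I_\lambda$ vanishes. So the right side of \eqref{cauchy} is a function $U(\eta)$ of $\eta$ alone. By \eqref{exact}, its pole at $\eta=\lambda$ cancels. Put $U(\eta)=1/(\bar\eta-\bar\lambda)$ for $|\eta|>1$. Then $U$ is continuous off $N$.

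Let $C_\lambda(\eta)$ be the left side of \eqref{cauchy}. The difference $C_\lambda-U$ is antiholomorphic off $N$ and vanishes at $\infty$. We show that its singularities are removable.

Let $b\in N\cap\dbb$, with exponent $\beta>-1$ in \eqref{punct}. If $b\ne0$, then by (a) the exponent of $E$ at $1/\bar b$ is $-\beta-1$. If $b=0$, then $w(0)=1/(1+\beta)$ by \eqref{ode}, so $k_\lambda E=O(|z|^{\beta-1})$ at $\infty$. In both cases
\[
U(\eta)=O\big(|\eta-b|^\beta+\big|\log|\eta-b|\big|\big).
\]
So $U$ is square integrable near $b$. The same is true of $C_\lambda$, because the density of $\nu$ is in $L^p$ near $b$ for some $p>1$. Hence the singularity at $b$ is removable.

Let $b\in N\cap\tbb$, and use the coordinate $s=(b+z)/(b-z)$, in which $\dbb$ is the right half-plane. As $E'/E$ is rational, $\log|E|=\re p(s)+O(\log|s|)$ as $s\to\infty$, for some polynomial $p$. By (b), $\re p$ is constant on the imaginary axis and cannot tend to $+\infty$ in a sector of the right half-plane. Hence
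\[
\log|E|=-\kappa\re s+O(\log|s|)\quad\text{with }\kappa\ge0 .
\]
Compute $U(\eta)$ along the shorter arc of the circle $|s|=|s(\eta)|$ that joins the imaginary axis to $s(\eta)$. On this arc and on its reflection, $|E(\eta)E(z)|$ is bounded by a power of $|s|$. Thus $U$ grows at most like a power of $1/|\eta-b|$. Since $C_\lambda$ is locally integrable, $C_\lambda-U$ has at most a pole at $b$. Along the outer radius, $U$ is bounded and $C_\lambda=o(1/|\eta-b|)$ by dominated convergence. So this singularity is removable too.

By Liouville's theorem, $C_\lambda=U$. Expanding at $\infty$ gives \eqref{repr} for small regular $\lambda$, and hence for all $\lambda\in\dbb$ by analyticity. Apply \eqref{repr} to $p(z)=k_{\lambda'}(sz)$ and let $s\uparrow1$. Since $h$ is rational with at most simple poles on $\tbb$, we have $|h(sz)|\le M(1+|h(z)|)$. By (b) and dominated convergence,
\[
\int k_\lambda\overline{k_{\lambda'}}\,d\nu=\langle k_\lambda,k_{\lambda'}\rangle_\hh .
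\]
The kernels span a dense subspace of $\hh$, and $\nu$ lives on $\dbb$. So $\|g\|_\hh=\|g\|_{L^2(\nu)}$ for all $g\in\hh$, and $S$ is subnormal.
\end{proof}

For $\mu=tm$ with $t>0$ we have $n=0$ and $E=t^{-1/2}z^{1/t-1}$, which recovers the known weighted shift case. The following illustration shows that (c) can also hold with $n=1$.

\begin{exa}
Fix $0<b<a<1$. For $\alpha\ge0$ and $\beta\in(-1,0)$, consider the weight $\omega(x)=x^\alpha(x-b)^\beta(1-bx)^{-\beta-1}$ on $(b,1/b)$. Its barycentre increases strictly from $b$ to $1/b$ as $\beta$ increases. So it equals $1/a$ for a unique $\beta=\beta(\alpha)$, which depends continuously on $\alpha$. Put
\[
\Xi(\alpha)=\frac{\alpha+1}a+\frac\beta{a-b}+\frac{(\beta+1)b}{1-ab}-\frac a{1-a^2}.
\]
For $\alpha=0$ the weight is a beta density, which gives $\beta=(b-a)/(a(1-b^2))$ and $\Xi(0)=-a/(1-a^2)<0$. As $\Xi(\alpha)\to\infty$, we can choose $\alpha$ with $\Xi(\alpha)=0$. Put
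\[
t=\frac a{b(\alpha+1)},\qquad d\mu=t\,\frac{|z-b|^2}{|z-a|^2}\,dm,\qquad E(z)=t^{-1/2}(1-az)\,\omega(z).
\]
Then $w|E|^2=1$ on $\tbb$. Differentiating this identity shows that $w(1+zE'/E)-(1-zh')$ is real on $\tbb$. This function is holomorphic on $\cd$ because $\Xi(\alpha)=0$, and it vanishes at $0$. So it is zero, and $E$ solves \eqref{ode}. Conditions (a) and (b) are clear. By the second form of \eqref{ode}, condition (c) is equivalent to $\oint_{\Gamma_1}E\,dz=0$, that is, to $\int_b^{1/b}(1-ax)\omega(x)\,dx=0$. This holds by the choice of $\beta$. Hence $S$ is subnormal.\hfill$\diamondsuit$
\end{exa}

\begin{rem}
By Theorem~\ref{main}, subnormality fails whenever $\mu$ has a singular continuous part, infinitely many atoms, or a density that is not rational. It also fails for every density that is a nonconstant trigonometric polynomial, since then $w(0)=\infty$. For the remaining measures the theorem gives a finite test, but it does not list the solutions of that test. In particular, we have not determined whether (a)--(c) can hold with $n\ge2$ or with $N\cap\tbb\ne\varnothing$.
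\end{rem}

\end{document}
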